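\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lk}{\ell k}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\vev}[1]{\langle\!\langle #1\rangle\!\rangle}
\allowdisplaybreaks

\title{Gaussian Measures on Deligne--Beilinson Cohomology\\ and Abelian Link Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

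\begin{document}
\maketitle

\begin{abstract}
For every closed oriented 3-manifold, we construct asymptotically translation invariant probability measures on the Deligne--Beilinson classes for which the Chern--Simons expectation values converge to the Abelian invariants of framed links. The Wilson lines are not smeared, there are no counterterms, and the measures depend neither on the link nor on the level. We also prove that, with the Maxwell measure and explicit local counterterms, the functional integral gives the Reshetikhin--Turaev invariant with its absolute normalization.
\end{abstract}

\section{Introduction}\label{sec1}

The Chern--Simons functional integral is expected to produce invariants of framed links in 3-manifolds \cite{Sch,Pol,Wit}. Guadagnini and Thuillier \cite{GT08} formulated the $U(1)$ theory as an integral over Deligne--Beilinson (DB) cohomology classes and computed its observables in $S^3$, $S^1\times S^2$ and $S^1\times\Sigma_g$. Their theorems are conditional. They assume that there is a translation invariant measure on a suitable completion of the DB group, and that the partition function is not zero.

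The formal computation has since been extended to all closed oriented 3-manifolds \cite{GT14} and to the group $U(1)^n$ \cite{KMTT,TT}; in these works an undefined infinite dimensional integral is cancelled between numerator and denominator. Rigorous versions of the theory replace the integral by something else. Manoliu \cite{Man} and Galviz \cite{Gal1}, following \cite{Sch}, define the partition function by zeta-regularized determinants, and the outcome is the Reshetikhin--Turaev theory \cite{Gal2}. Other authors use oscillatory integrals or white noise distributions, with a separate regularization of the loops \cite{AS,LS,Hahn,MN}, or pass to a lattice \cite{Ada,Ike}.

In this article we remove the assumptions of \cite{GT08}, for every closed oriented 3-manifold $M$, every group $U(1)^n$ and every nondegenerate level. Given a nowhere vanishing vector field $v$ on $M$, we construct one sequence of probability measures $\mu_\nu$ on the DB classes which becomes translation invariant in total variation and satisfies
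\begin{equation}\label{intro}
\lim_{\nu\to\infty}\ \frac{\int e^{2i\pi S(A)}\,W_L(A)\,d\mu_\nu^{\otimes n}(A)}{\int_{\text{trivial bundle}} e^{2i\pi S(A)}\,d\mu_\nu^{\otimes n}(A)}=\cZ(M,L)
\end{equation}
for all coloured links $L$ nowhere tangent to $v$. Here $S$ is the exact action, $W_L$ is the exact holonomy, and $\cZ(M,L)$ is the invariant predicted in \cite{GT08,GT14,TT}, with the framing given by $v$. Every isotopy class of framed links occurs. Except at unimodular level, the limit cannot be replaced by a single measure.

The measures in (\ref{intro}) are not given by a local action, so we also study the Maxwell measure at strong coupling. We determine the asymptotics of the numerator alone, with an error estimate. The exponential divergences are local, and what remains is the Reshetikhin--Turaev invariant of $(M,L)$ times an explicit normalization and the phases predicted by Polyakov \cite{Pol} and Witten \cite{Wit}. In $\R^3$, the corresponding limit of a Wilson loop was studied with dimensional regularization in \cite{GMR}. In both results the invariants themselves are known; what is new, to our knowledge, is that ordinary integrals of the unsmeared holonomies converge to them.

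The plan of the article is the following. Section~\ref{sec2} recalls the properties of the DB classes that we need. Regularized linking numbers are studied in Section~\ref{sec3}. In Section~\ref{sec4} we introduce the invariants and the measures, and we show that smooth observables have the same limit in all Gaussian regularizations. Equation (\ref{intro}) is proved in Section~\ref{sec5} (Theorem~\ref{thmA}), and the Maxwell measure is treated in Section~\ref{sec6} (Theorem~\ref{thmB}). The comparison with surgery is made in Section~\ref{sec7}, and we conclude in Section~\ref{sec8}.

\section{Deligne--Beilinson cohomology}\label{sec2}

Throughout, $M$ is a closed connected oriented 3-manifold, $b_1$ is its first Betti number and $T$ is the torsion subgroup of $H^2(M,\Z)\cong H_1(M,\Z)$. Knots are smooth and oriented.

\subsection{General properties}

The DB group $H^1_D=H^1_D(M,\Z)$ consists of the isomorphism classes of $U(1)$-bundles with smooth connection \cite{Bry,CS,GT08}. A class $A$ has a Chern class $c(A)\in H^2(M,\Z)$, a curvature $F_A$ with integer periods, and holonomies $\int_CA\in\R/\Z$. The classes with $c(A)=0$ are the classes $[\alpha]$ of global 1-forms, and $F_{[\alpha]}=d\alpha$. The DB product gives a symmetric biadditive pairing $\int A*B\in\R/\Z$ with two properties.
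\begin{enumerate}
\item[({\bf P1})] $\int[\alpha]*B=\int_M\alpha\wedge F_B$ modulo integers.
\item[({\bf P2})] If $M$ is the union of two open sets, and $A$ vanishes on the first and $B$ on the second, then $\int A*B=0$.
\end{enumerate}
Both are read off from the \v Cech--de~Rham formula for the product \cite[Section~2.3]{GT08}. For ({\bf P2}) one takes a sufficiently fine cover and represents each class by a cocycle which is zero on the members of the cover contained in its open set. Every term of the product cocycle is then zero.

\subsection{Hodge decomposition}

Fix a Riemannian metric, with Hodge operator $\star$, Laplacian $\Delta$ and $L^2$ pairing $(\,\cdot\,,\cdot\,)$. Let ${\sf H}^s$ be the Sobolev space of 1-forms with norm $\|\alpha\|_s=\|(1+\Delta)^{s/2}\alpha\|_{L^2}$; then ${\sf H}^2\subset C^0$ and ${\sf H}^3\subset C^1$. The operator $D=\star d$ satisfies $(\alpha,D\beta)=\int\alpha\wedge d\beta$. The coexact 1-forms have an orthonormal basis $\{e_m\}$ with $De_m=\lambda_me_m$ and $\lambda_m\neq0$, and $\sum_m|\lambda_m|^{-s}<\infty$ for $s>3$. All functions of $D$ are taken to be zero on closed forms. In particular $D^{-1}$ is a pseudodifferential operator of order $-1$. Its kernel is smooth off the diagonal and is $O(r^{-2})$, where $r$ is the distance.

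Let ${\mathcal Y}\subset H^1_D$ be the subgroup of the classes with harmonic curvature. For each $c\in H^2(M,\Z)$ it has one component ${\mathcal Y}_c$, a torus of dimension $b_1$. We denote by $dY$ the Haar measure which gives mass one to each component. By the Hodge decomposition of $F_A$, each class is uniquely of the form $A=Y+[\alpha]$ with $Y\in{\mathcal Y}$ and $\alpha$ coexact.

\begin{definition}
The configuration space is ${\mathcal H}^1_D={\mathcal Y}\times E$, where $E$ is the space of the coexact forms in ${\sf H}^3$.
\end{definition}

Its elements are classes of $C^1$ connections. The holonomies and the DB pairing extend to it continuously.

A \emph{source} is a coclosed 1-form $J$ whose coefficients are measures. Its mass $|J|$ is the best constant in $|(J,\alpha)|\le|J|\sup|\alpha|$, so $\|J\|_{-2}=O(|J|)$. If $J^0$ is the harmonic part of $J$, then $DD^{-1}J=J-J^0$. A knot $C$ gives the source $J_C$ with $(J_C,\alpha)=\int_C\alpha$, and a class $\eta\in H^1_D$ gives the smooth source $J_\eta=\star F_\eta$.

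\subsection{Framed knots and smooth classes}

A framing of a knot $C$ is given by an orientation preserving embedding $h:S^1\times D^2\to M$ with core $C$. We write $C_z=h(S^1\times z)$. The tubes of the components of a link are taken to be disjoint.

Let $\rho$ be a smooth probability density supported in the interior of $D^2$. Choose a 1-form $a$ on $D^2$ with $da=\rho\,d^2z$ which equals $d\arg z/2\pi$ near the boundary. Pull $a$ back to the tube and glue it, with transition function $z/|z|$, to the trivial connection outside. This defines a class $\eta_C\in H^1_D$ whose Chern class is Poincar\'e dual to $C$, and $J_{\eta_C}=\int J_{C_z}\,\rho(z)\,d^2z$.

Any $A\in H^1_D$ coincides on the tube with some $[\alpha]$. Property ({\bf P2}) applied to $A-[\alpha]$, together with ({\bf P1}), gives
\begin{equation}\label{tube}
\int A*\eta_C=\int_{D^2}\Big(\int_{C_z}\alpha\Big)\rho(z)\,d^2z .
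\end{equation}
Hence $\int A*\eta_C\to\int_CA$ when the support of $\rho$ shrinks to the origin. Moreover, for the components of a framed link,
\begin{equation}\label{zero}
\int\eta_{C_j}*\eta_{C_l}=0\qquad\text{for all }j,l,
\end{equation}
since in (\ref{tube}) one can take $\alpha=0$ on the tube when $j\ne l$, and $\alpha=a$ when $j=l$.

\section{Linking and self-linking}\label{sec3}

\subsection{Linking number and framing}

For two sources which are smooth, or which have disjoint supports, put $\ell(J,J')=(J,D^{-1}J')$. For cycles we write $\ell(C,C')$. When the two cycles are disjoint and rationally null-homologous, this is de~Rham's expression for their linking number $\lk(C,C')$ \cite{dR}. If the 2-chain $\Sigma$ does not meet $C$, Stokes' theorem gives
\begin{equation}\label{stokes}
\ell(\partial\Sigma,C)=-\int_\Sigma\star J_C^0 .
\end{equation}

\begin{proposition}\label{propframe}
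For a framed link with components $C_j$, the functions $(z,z')\mapsto\ell(C_{j,z},C_{l,z'})$ extend continuously to $D^2\times D^2$. Let $\ell_{jl}$ be their values at $(0,0)$. Then $\ell(J_{\eta_{C_j}},J_{\eta_{C_l}})\to\ell_{jl}$ when the support of $\rho$ shrinks to the origin. If $C_j^\delta$, $\delta\ge0$, are the parallels of any ribbon which represents the framing of $C_j=C^0_j$, then $\ell(C_j^\delta,C_l)\to\ell_{jl}$ as $\delta\to0$.
\end{proposition}

\begin{proof}
Only the case $j=l$ needs an argument. Off the diagonal $z=z'$ the function is smooth and symmetric, and by (\ref{stokes}) its gradient is bounded. The diagonal has codimension two, so the function is Lipschitz and extends. Since the kernel of $D^{-1}$ is integrable, $\ell(J_{\eta_{C_j}},J_{\eta_{C_j}})$ is the average of this function with weight $\rho(z)\rho(z')$. Finally, an isotopy between two ribbons moves the parallel $C_j^\delta$ along an annulus of area $O(\delta)$ which misses $C_j$, and (\ref{stokes}) applies again.
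\end{proof}

\subsection{Functions of the Laplacian}

Let $\cS$ be the space of the smooth even functions on $\R$ with $u^{(j)}(y)=O((1+|y|)^{-6-j})$ for all $j\geq0$. Let $\check u(|x|)$ be the inverse Fourier transform of $u(|\xi|)$ in $\R^3$. It is of class $C^2$, it decreases rapidly with its first two derivatives, and
\begin{equation}\label{moments}
\int_{\R^3}\check u(|x|)\,d^3x=u(0),\qquad\int_\R\check u(|s|)\,ds=\frac1{2\pi}\int_0^\infty y\,u(y)\,dy .
\end{equation}
With ${\rm Scal}$ the scalar curvature, we put
\begin{equation}\label{local}
\cI_\eps[u]=\frac{\Vol(M)}{\pi^2\eps^3}\int_0^\infty y^2u(y)\,dy-\frac{\int_M{\rm Scal}}{6\pi^2\eps}\int_0^\infty u(y)\,dy .
\end{equation}
The following expansions are of a standard kind. We derive them in the form we shall use.

\begin{proposition}\label{propkernel}
Let $u\in\cS$, let $r$ be the distance between $x$ and $x'$, and let $\Pi(x,x')$ be the parallel transport along a shortest geodesic. As $\eps\to0$, for every $N$,
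\begin{gather}
u(\eps\sqrt\Delta)(x,x')=\eps^{-3}\,\check u(r/\eps)\,\Pi(x,x')+O\big(\eps^{-1}(1+r/\eps)^{-N}\big),\label{ker}\\
\sum_mu(\eps\lambda_m)=\cI_\eps[u]+(1-b_1)\,u(0)+O(\eps),\label{even}\\
\sum_m\eps\lambda_m\,u(\eps\lambda_m)=O(\eps).\label{odd}
\end{gather}
\end{proposition}

\begin{proof}
We use the Hadamard form of the wave kernel in $3+1$ dimensions (\cite[Chapters~4 and~5]{Fri}, \cite[Chapter~2]{BGP}). On functions and on 1-forms, for $0<t<t_0$, the kernel of $\sin(t\sqrt\Delta)/\sqrt\Delta$ is
\[
\frac{\delta(t-r)}{4\pi r}\,\Theta^{-1/2}\,\Pi+{\bf 1}_{r\le t}\,V(t,x,x'),
\]
where $\Theta=1+O(r^2)$ is the volume density in normal coordinates and $V$ is smooth on the closed cone $r\le t$.

Put $\hat u(t)=4\pi t\,\check u(t)=\frac2\pi\int_0^\infty y\,u(y)\sin(ty)\,dy$. Inverting the sine transform,
\[
u(\eps\lambda)=\int_0^\infty\eps^{-2}\,\hat u(t/\eps)\,\frac{\sin t\lambda}{\lambda}\,dt .
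\]
Insert a cutoff $\chi(t)$ which is equal to one near zero and is supported in $t<t_0$. For $t\geq1$ the function $\hat u$ is smooth and all its derivatives decrease rapidly. So the part containing $1-\chi$ is $O(\eps^N(1+\lambda)^{-N})$ for all $N$, and its kernel is $O(\eps^N)$ in $C^1$. Up to this error, the kernel of $u(\eps\sqrt\Delta)$ is
\begin{equation}\label{had}
\chi(r)\,\eps^{-3}\check u(r/\eps)\,\Theta^{-1/2}\Pi+\eps^{-1}\int_{r/\eps}^\infty\hat u(t)\,\chi(\eps t)\,V(\eps t,x,x')\,dt .
\end{equation}
This proves (\ref{ker}).

Now set $x=x'$ and expand $V$ in its first variable. If $\Delta_0$ and $\Delta_1$ are the Laplacians on functions and on 1-forms,
\[
\Tr u(\eps\sqrt{\Delta_1})-\Tr u(\eps\sqrt{\Delta_0})=\frac{2\check u(0)\Vol(M)}{\eps^3}+\frac{a_1}\eps\int_0^\infty\hat u\,dt+a_2\int_0^\infty t\,\hat u\,dt+O(\eps),
\]
with $a_1$ and $a_2$ independent of $u$. For $u=e^{-y^2}$ the left-hand side is known \cite{Gil} to be
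\[
(4\pi\eps^2)^{-3/2}\Big(2\Vol(M)-\frac23\,\eps^2\int_M{\rm Scal}+O(\eps^4)\Big).
\]
Hence $a_2=0$ and $a_1=-\int_M{\rm Scal}/12\pi$. One has $\check u(0)=\frac1{2\pi^2}\int_0^\infty y^2u\,dy$ and $\int_0^\infty\hat u\,dt=\frac2\pi\int_0^\infty u\,dy$. Removing the zero modes gives (\ref{even}).

The covariant derivative in $x$ of the first term of (\ref{had}) vanishes at $x=x'$. Since $\hat u(0)=0$, in the second term only the derivative of $V$ contributes there. So the sum in (\ref{odd}) equals $a_3\int_0^\infty\hat u\,dt+O(\eps)$, with $a_3$ independent of $u$. In particular $\sum_m\lambda_me^{-t\lambda_m^2}=a_3(\pi t)^{-1/2}+O(1)$. The function
\begin{equation}\label{eta}
\sum_m\sgn(\lambda_m)|\lambda_m|^{-s}=\frac1{\Gamma(\frac{s+1}2)}\int_0^\infty t^{\frac{s-1}2}\sum_m\lambda_me^{-t\lambda_m^2}\,dt
\end{equation}
has an analytic continuation which is regular at $s=0$ \cite{APS}. This forces $a_3=0$.
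\end{proof}

We denote by $\eta(D)$ the value of (\ref{eta}) at $s=0$.

\subsection{Twist}

Let $C$ be a framed knot of length $|C|$, with unit tangent ${\bf t}$ and with a unit normal ${\bf n}$ which represents the framing. Its twist is
\[
\Tw(C)=\frac1{2\pi}\int_C\det({\bf t},{\bf n},\nabla_{\bf t}{\bf n})\,ds .
\]

\begin{proposition}\label{proptwist}
Let $u\in\cS$ and $\delta>0$. Uniformly over the sources whose supports are at distance at least $\delta$,
\begin{equation}\label{far}
(J,D^{-1}u(\eps D)J')=u(0)\,\ell(J,J')+O(\eps|J||J'|).
\end{equation}
For the components of a framed link,
\begin{gather}
\eps\,(J_{C_j},u(\eps D)J_{C_l})=\delta_{jl}\,\frac{|C_j|}{2\pi\eps}\int_0^\infty y\,u(y)\,dy+O(\eps),\label{perim}\\
(J_{C_j},D^{-1}u(\eps D)J_{C_l})=u(0)\big(\ell_{jl}-\delta_{jl}\Tw(C_j)\big)+O(\eps).\label{writhe}
\end{gather}
\end{proposition}

\begin{proof}
One has $D^{-1}u(\eps D)=u(\eps\sqrt\Delta)D^{-1}$. Split the kernel of $D^{-1}$ into a smooth part and an integrable part supported in $r<\delta/2$. On the first, $u(\eps\sqrt\Delta)$ acts as $u(0)+O(\eps^2)$. By (\ref{ker}), the second contributes $O(\eps^N)$. This proves (\ref{far}), and (\ref{writhe}) for $j\ne l$.

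For a source, $u(\eps D)J=u(\eps\sqrt\Delta)J-u(0)J^0$. So (\ref{ker}) gives (\ref{perim}) for $j\neq l$. Let $C=C_j$ be parametrized by arc length. The distance between $C(s)$ and $C(s+s')$ is $|s'|+O(|s'|^3)$, and the scalar product of ${\bf t}(s)$ with $\Pi{\bf t}(s+s')$ is $1+O(s'^2)$. Therefore
\[
(J_C,u(\eps\sqrt\Delta)J_C)=\eps^{-2}\,|C|\int_\R\check u(|s'|)\,ds'+O(1),
\]
and (\ref{perim}) follows from (\ref{moments}).

For a small fixed $\delta$, let $\Sigma$ be the ribbon $x(w,s)=\exp_{C(s)}(w\,{\bf n}(s))$, $0\le w\le\delta$, oriented by $(\partial_w,\partial_s)$. Then $\partial\Sigma=C^\delta-C$. Stokes' theorem for $\omega=D^{-1}u(\eps D)J_C$ reads
\begin{equation}\label{ribbon}
\int_C\omega=\int_{C^\delta}\omega+u(0)\int_\Sigma\star J^0_C-\int_\Sigma\star\,u(\eps\sqrt\Delta)J_C .
\end{equation}
By (\ref{far}), (\ref{stokes}) and Proposition~\ref{propframe}, the first two terms on the right add up to $u(0)\ell_{jj}+O(\eps)$.

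The last integral runs over the pairs of points $x(w,s)$ and $C(s+s')$. Put $\varrho=(w^2+s'^2)^{1/2}$. In normal coordinates centred at $C(s)$, the metric and $\Pi$ are Euclidean up to $O(\varrho^2)$, and
\[
r=\varrho+O(\varrho^2),\quad\partial_wx={\bf n},\quad\partial_sx={\bf t}+w\nabla_{\bf t}{\bf n}+O(\varrho^2),\quad{\bf t}(s+s')={\bf t}+s'\nabla_{\bf t}{\bf t}+O(\varrho^2).
\]
Hence
\[
\det\big(\Pi{\bf t}(s+s'),\partial_wx,\partial_sx\big)=w\det({\bf t},{\bf n},\nabla_{\bf t}{\bf n})+s'\det(\nabla_{\bf t}{\bf t},{\bf n},{\bf t})+O(\varrho^2).
\]
By (\ref{ker}), the integrand is $\eps^{-3}\check u(\varrho/\eps)$ times the two linear terms, up to an error $O(\eps^{-1}(1+\varrho/\eps)^{-N})$. The error integrates to $O(\eps)$, and the term linear in $s'$ integrates to zero. In cylindrical coordinates, (\ref{moments}) gives
\[
\int_0^\infty w\,dw\int_\R\eps^{-3}\,\check u(\varrho/\eps)\,ds'=\frac{u(0)}{2\pi}.
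\]
So the last integral in (\ref{ribbon}) is $u(0)\Tw(C)+O(\eps)$.
\end{proof}

\begin{remark}
Equation (\ref{writhe}) is a version, for an arbitrary metric, of the relation between linking, twist and writhe found by C\u alug\u areanu \cite{Cal} and extended to $S^3$ and to hyperbolic space in \cite{DG}. For disjoint curves, the heat kernel regularization of the linking number appears in \cite{Bou}.
\end{remark}

\section{Abelian Chern--Simons field theory}\label{sec4}

\subsection{Action and observables}

A field is an $n$-tuple $A=(A_1,\dots,A_n)$ of DB classes; pairings of $n$-tuples include a sum over the components. The level is a nondegenerate symmetric integer matrix $K$ with even diagonal. We denote by $\sigma(K)$ its signature, by $\kappa_a$ its eigenvalues and by $o_a$ orthonormal eigenvectors. The action is
\[
S(A)=\sum_a\frac{K_{aa}}2\int A_a*A_a+\sum_{a<b}K_{ab}\int A_a*A_b\ \in\R/\Z .
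\]
The theory of \cite{GT08} is the case $n=1$, $K=2k$. One has
\begin{equation}\label{action}
S(A+B)=S(A)+S(B)+\int A*KB,\qquad S([\alpha])=\frac12\int\alpha\wedge K\,d\alpha .
\end{equation}
For a link $L$ whose components $C_j$ have colours $q_j\in\Z^n$, and for $\eta\in(H^1_D)^n$, the observables are
\[
W_L(A)=\exp\Big\{2i\pi\sum_jq_j\cdot\int_{C_j}A\Big\},\qquad W_\eta(A)=\exp\Big\{2i\pi\int A*\eta\Big\}.
\]
If $L$ is framed we put $\eta_L=\sum_jq_j\eta_{C_j}$, so that $W_{\eta_L}$ is the smeared Wilson line.

Each of these observables satisfies $W(A+[\alpha])=W(A)e^{2i\pi(J,\alpha)}$, with $J=\sum_jq_jJ_{C_j}$ or $J=J_\eta$. Coexact forms are orthogonal to harmonic forms, so for $A=Y+[\alpha]\in({\mathcal H}^1_D)^n$,
\begin{equation}\label{split}
e^{2i\pi S(A)}W(A)=e^{2i\pi S(Y)}W(Y)\,\exp\{i\pi(\alpha,KD\alpha)+2i\pi(J,\alpha)\}.
\end{equation}
Translating $Y$ by harmonic 1-forms $\theta$ multiplies $e^{2i\pi S(Y)}W(Y)$ by $\exp\{2i\pi(\star KF_Y+J^0,\theta)\}$. This is the zero mode mechanism of \cite{GT08}. Let ${\mathcal C}\subset H^2(M,\Z)^n$ label the components of ${\mathcal Y}^n$ on which $\star KF_Y+J^0=0$. This set is empty or has $|T|^n$ elements. On these components $e^{2i\pi S}W$ is constant, and on the others its integral is zero. Choosing a point $Y_c$ in each, we put
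\[
\Phi(W)=\sum_{c\in{\mathcal C}}e^{2i\pi S(Y_c)}\,W(Y_c).
\]

\subsection{Link invariants}

\begin{definition}\label{defZ}
Let $\eta\in(H^1_D)^n$. For each $c\in{\mathcal C}$, that is, for each $c$ such that $Kc+c(\eta)$ is torsion, choose a solution $A_c$ of the field equation $KF_A+F_\eta=0$ with Chern class $c$. We put
\[
\cZ(\eta)=\sum_{c\in{\mathcal C}}e^{2i\pi S(A_c)}\,W_\eta(A_c).
\]
For a coloured framed link, we put
\begin{equation}\label{tau}
\cZ(M,L)=\cZ(\eta_L),\qquad\tau(M,L)=|\det K|^{(b_1-1)/2}\,|T|^{-n/2}\,\cZ(M,L).
\end{equation}
\end{definition}

Two choices of $A_c$ differ by closed forms and give the same term. Taking $A_c=Y_c-[K^{-1}D^{-1}J]$ with $J=J_\eta$, one finds from (\ref{split})
\begin{equation}\label{Zhodge}
\cZ(\eta)=\Phi(W_\eta)\exp\Big\{-i\pi\sum_{a,b}K^{-1}_{ab}\,\ell(J_a,J_b)\Big\}.
\end{equation}

\begin{proposition}\label{propZ}
For each $c\in{\mathcal C}$, let $G^c$ be a coloured framed link disjoint from $L$ and Poincar\'e dual to $c$. Let $L^c=L+KG^c$, regarded as an $n$-tuple of rationally null-homologous cycles. Then, with self-linking numbers defined by the framing,
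\begin{align}
\cZ(M,L)&=\sum_{c\in{\mathcal C}}\exp\Big\{-i\pi\sum_{a,b}K^{-1}_{ab}\,\lk(L^c_a,L^c_b)\Big\}\label{Ztop}\\
&=\Phi(W_L)\exp\Big\{-i\pi\sum_{j,l}(q_j\cdot K^{-1}q_l)\,\ell_{jl}\Big\}.\label{Zsharp}
\end{align}
In particular $\cZ(M,L)$ does not depend on $\rho$ and is an ambient isotopy invariant.
\end{proposition}

\begin{proof}
Choose $\omega$ with $d\omega=KF_{\eta_{G^c}}+F_{\eta_L}$ and take $A_c=\eta_{G^c}-[K^{-1}\omega]$. By (\ref{zero}), $S(\eta_{G^c})=0$ and $\int\eta_{G^c}*\eta_L=0$. Hence
\[
S(A_c)+\int A_c*\eta_L=-\frac12\int K^{-1}\omega\wedge d\omega .
\]
The integral $\int\omega_a\wedge d\omega_b$ is the average of the linking numbers of parallel copies of $L_a^c$ and $L^c_b$, all of which equal $\lk(L^c_a,L^c_b)$. This gives (\ref{Ztop}). We may therefore shrink the support of $\rho$ in (\ref{Zhodge}), and (\ref{Zsharp}) follows from (\ref{tube}) and Proposition~\ref{propframe}.
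\end{proof}

\subsection{Properties of the functional measure}

We first show that a limiting procedure is necessary. This is an analogue of Cameron's theorem on Feynman integrals \cite{Cam}; see \cite{Baez} for the general relation between link invariants and measures on connections.

\begin{proposition}\label{propnogo}
Let $|\det K|>1$, and let a framing be assigned to each knot in any way. On any space of generalized connections, there is no complex measure $\mu$ of finite total variation such that $\int W_L\,d\mu=\cZ(M,L)$ for all coloured links.
\end{proposition}

\begin{proof}
We use only that $W_L$ is a product of measurable functions of modulus one, one for each coloured component. Take $L$ with $\cZ(M,L)\ne0$ (see Remark~\ref{remnonzero}). By (\ref{Ztop}), adding in a separate ball a positive Hopf link $H(x,y)$ with colours $x,y$ multiplies $\cZ$ by $\theta(x)\theta'(y)e^{-2i\pi x\cdot K^{-1}y}$, where $\theta$ and $\theta'$ are the framing phases. Let $x,y$ run over representatives of $\Z^n/K\Z^n$ and put
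\[
X=\sum_{x,y}e^{2i\pi x\cdot K^{-1}y}\,\overline{\theta(x)\theta'(y)}\,W_{H(x,y)} .
\]
The matrix $e^{2i\pi x\cdot K^{-1}y}$ is $|\det K|^{1/2}$ times a unitary matrix, so $|X|\le|\det K|^{3/2}$. With $N$ Hopf links in disjoint balls, $\int W_LX_1\cdots X_N\,d\mu=|\det K|^{2N}\cZ(M,L)$. So the total variation of $\mu$ is at least $|\det K|^{N/2}|\cZ(M,L)|$ for every $N$.
\end{proof}

Let $U$ be a Hilbert--Schmidt operator from the space of square summable real sequences to $E$. We denote by $\gamma_U$ the law of $U\xi$ when the coordinates $\xi_p$ are independent with density $e^{-\pi\xi_p^2}$. Every centred Gaussian measure on $E$ is of this form \cite{Bog}.

\begin{definition}\label{defreg}
A \emph{Gaussian measure} on ${\mathcal H}^1_D$ is a probability measure $\mu=w(c(Y))\,dY\otimes\gamma_U$ with $w(0)>0$. A sequence $\mu_\nu$ of Gaussian measures is a \emph{regularization} if it has the following properties.
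\begin{enumerate}
\item[({\bf R1})] $w_\nu(c)/w_\nu(0)\to1$ for each $c\in H^2(M,\Z)$.
\item[({\bf R2})] For each $B\in H^1_D$, the total variation of $\mu_\nu(\,\cdot+B)-\mu_\nu$ tends to zero.
\end{enumerate}
Following \cite{GT14}, we normalize by the trivial bundle:
\begin{equation}\label{vev}
\vev{W}_\mu=\frac{\int e^{2i\pi S}\,W\,d\mu^{\otimes n}}{\int_{c(A)=0}e^{2i\pi S}\,d\mu^{\otimes n}} .
\end{equation}
\end{definition}

These properties are asymptotic versions of the postulates (M1) and (M2) of \cite{GT08}. Put $|\omega|_U=\inf\{\|\xi\|:U\xi=\omega\}$. By the Cameron--Martin theorem \cite[Section~2.4]{Bog}, the distance in total variation between $\gamma_U$ and its translate by $\omega$ equals the distance between $e^{-\pi x^2}dx$ and its translate by $|\omega|_U$. So ({\bf R2}) is equivalent to
\begin{equation}\label{R2}
\sum_c|w_\nu(c+c')-w_\nu(c)|\to0,\qquad|\omega|_{U_\nu}\to0
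\end{equation}
for all $c'$ and all smooth coexact $\omega$. Let $\|c\|$ be the $L^2$ norm of the harmonic representative of $c$. As $\eps\to0$, the weights
\begin{equation}\label{weights}
w_\eps(c)=e^{-\pi\eps\|c\|^2}\Big/\sum_{c'}e^{-\pi\eps\|c'\|^2}
\end{equation}
satisfy ({\bf R1}) and the first condition in (\ref{R2}).

Let $U^*$ be the transpose of $U$ for the $L^2$ pairing. The operator ${\sf B}=U^*DU$ is symmetric and of trace class. For real $\kappa\ne0$ and a source $J$, put
\[
z_\kappa=\det(1-i\kappa{\sf B})^{-1/2},\qquad\cG_\kappa(J)=U^*J\cdot(1-i\kappa{\sf B})^{-1}U^*J,
\]
where the principal square root is taken for each eigenvalue.

\begin{proposition}\label{propgauss}
The denominator of (\ref{vev}) is equal to $w(0)^n\prod_az_{\kappa_a}$ and is not zero. For $W=W_L$ or $W=W_\eta$,
\begin{equation}\label{master}
\vev{W}_\mu=\Big(\sum_{c\in{\mathcal C}}e^{2i\pi S(Y_c)}W(Y_c)\prod_a\frac{w(c_a)}{w(0)}\Big)\exp\Big\{-\pi\sum_a\cG_{\kappa_a}(o_a\cdot J)\Big\}.
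\end{equation}
Moreover, for every source $J$ and every $\alpha=U\xi$,
\begin{equation}\label{key}
\Big|\cG_\kappa(J)-\frac i\kappa(\alpha,D\alpha)\Big|\le\Big(\|U^*(J-D\alpha)\|+\frac{\|\xi\|}{|\kappa|}\Big)^2 .
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{split}) the integral factorizes, and the integral over ${\mathcal Y}^n$ was computed above. The measure $\gamma_U^{\otimes n}$ is invariant under $O(n)$, so we may diagonalize $K$. In an eigenbasis of ${\sf B}$ we are left with a product of integrals
\[
\int_\R e^{-\pi(1-i\kappa\beta)x^2+2i\pi jx}\,dx=(1-i\kappa\beta)^{-1/2}\,e^{-\pi j^2/(1-i\kappa\beta)} .
\]
The passage to infinitely many coordinates is justified by dominated convergence. The product is not zero because ${\sf B}$ is of trace class. This proves the first two statements.

The operators $R=(1-i\kappa{\sf B})^{-1}$ and $1-R$ have norm at most one, and $R{\sf B}=\frac i\kappa(1-R)$. Write $U^*J={\sf B}\xi+\zeta$, with $\zeta=U^*(J-D\alpha)$. Then
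\[
\cG_\kappa(J)=\frac i\kappa\,\xi\cdot{\sf B}\xi+\zeta\cdot R\zeta+\frac{2i}\kappa\,\zeta\cdot(1-R)\xi+\frac1{\kappa^2}\,\xi\cdot(1-R)\xi .
\]
Since $\xi\cdot{\sf B}\xi=(\alpha,D\alpha)$, inequality (\ref{key}) follows.
\end{proof}

\subsection{Independence of the regularization}

\begin{theorem}\label{thmU}
For every regularization and every $\eta\in(H^1_D)^n$, one has $\vev{W_\eta}_{\mu_\nu}\to\cZ(\eta)$. In particular the expectation value of the smeared Wilson line $W_{\eta_L}$ tends to $\cZ(M,L)$.
\end{theorem}

\begin{proof}
Let $J$ be a smooth source. By (\ref{R2}), for large $\nu$ the form $\alpha=D^{-1}J$ is equal to $U_\nu\xi_\nu$ with $\|\xi_\nu\|\to0$. The form $J-D\alpha$ is harmonic, so $U_\nu^*$ annihilates it. Thus (\ref{key}) gives $\cG_\kappa(J)\to\frac i\kappa\ell(J,J)$. Now use ({\bf R1}) and compare (\ref{master}) with (\ref{Zhodge}).
\end{proof}

\begin{remark}
The idea of defining a Feynman integral through Gaussian measures of increasing covariance is due to It\^o \cite{Ito}, and it was applied to Chern--Simons theory with smeared loops in \cite{MN}. Theorem~\ref{thmU} adapts it to the DB group. By Definition~\ref{defZ} and (\ref{action}), the limit satisfies $\cZ(\eta)=e^{2i\pi S(B)}W_\eta(B)\cZ(\eta+KB)$. This is the translation identity postulated in \cite{GT08}.
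\end{remark}

\begin{remark}\label{remhopf}
For unsmeared holonomies the choice of the measure matters, and the obvious choice fails. The Fresnel integral over the modes with $|\lambda_m|\le\nu$ replaces $\ell_{jl}$ by $\sum_{|\lambda_m|\le\nu}(J_{C_j},e_m)(J_{C_l},e_m)/\lambda_m$. Take the round sphere $S^3\subset{\mathbb C}^2$ and the Hopf link $C_1=\{z_2=0\}$, $C_2=\{z_1=0\}$. Only the forms invariant under translations of the angles $\phi_j=\arg z_j$ contribute. In terms of the Legendre polynomials $P_m$ of the variable $|z_1|^2-|z_2|^2$, the invariant coexact eigenforms are
\[
\alpha^\pm_m=\tfrac12(P_{m-1}+P_m)\,d\phi_1\pm\tfrac12(P_{m-1}-P_m)\,d\phi_2,\qquad m\ge1 .
\]
They have eigenvalues $\pm2m$, periods $2\pi$ and $\pm(-1)^{m-1}2\pi$, and $(\alpha_m^\pm,D\alpha_m^\pm)=\pm4\pi^2$. The truncated linking number is therefore $2-2+2-\cdots$, which is never equal to $1$. For $K=2$ and unit colours, the ratio $\vev{W_{C_1\cup C_2}}/\vev{W_{C_1}}\vev{W_{C_2}}$ equals $+1$ for every cutoff, whereas its topological value is $-1$.
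\end{remark}

\section{Abelian Chern--Simons theory without counterterms}\label{sec5}

We shall first choose a finite rank propagator which gives the right linking numbers. We then realize it by a positive measure, without changing the action. This is possible because rapidly oscillating forms can have an arbitrary action while all their holonomies are small.

\subsection{Point splitting}

Let $v$ be a smooth vector field which either vanishes nowhere or vanishes identically, and let $\phi_\delta$ be its flow. A link which is nowhere tangent to $v$ is framed by the parallels $\phi_\delta(C_j)$. For each integer $\nu\ge1$, let $P$ and $P'$ be the projectors on the coexact modes with $|\lambda_m|\le\nu$ and $|\lambda_m|>\nu$ respectively.

\begin{proposition}\label{propQ}
For each $\nu$ there are finitely many smooth coexact forms $f_p$ and signs $s_p=\pm1$ such that the operators $Q_\nu J=\sum_ps_p(J,f_p)f_p$ have the following properties.
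\begin{enumerate}
\item[(i)] The list $(f_p,s_p)$ contains the pairs $(|\lambda_m|^{-1/2}e_m,\sgn\lambda_m)$ with $|\lambda_m|\le\nu$, which we call low. The other $f_p$ lie in the range of $P'$.
\item[(ii)] $\|Q_\nu J\|_{-1}=O(|J|)$, uniformly in $\nu$ and in the source $J$.
\item[(iii)] If $v\neq0$, then $(J_{C_j},Q_\nu J_{C_l})\to\ell_{jl}$ for every link nowhere tangent to $v$ and framed by $v$. If $v=0$, then $(J_{C_j},Q_\nu J_{C_l})\to\ell_{jl}-\delta_{jl}\Tw(C_j)$ for every framed link.
\end{enumerate}
\end{proposition}

\begin{proof}
For $0<\eps\le\delta\le1$, let $\Gamma$ be the symmetric part of $\phi_\delta^*D^{-1}e^{-\eps^2\Delta}$. It is a smoothing operator, and it is bounded from ${\sf H}^{-2}$ to ${\sf H}^{-1}$ uniformly in $\delta$ and $\eps$. For smooth $\omega$, one has $\Gamma\omega\to D^{-1}\omega$ in $C^\infty$ as $\delta\to0$.

Put $Q=D^{-1}P+P'\Gamma P'$. Let $\widetilde P$ be the sum of $P$ and of the harmonic projector, so that $J=\widetilde PJ+P'J$ for every source. Then
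\[
(J,(\Gamma-Q)J')=\big(J,(\Gamma-D^{-1})\widetilde PJ'\big)+\big((\Gamma-D^{-1})\widetilde PJ,P'J'\big).
\]
The range of $\widetilde P$ is a finite dimensional space of smooth forms. So we can choose $\delta=\delta_\nu\le1/\nu$ such that this expression is at most $|J||J'|/\nu$ in absolute value, for all $\eps\le\delta$.

By (\ref{far}), we can next choose $\eps=\eps_\nu\le\delta_\nu$ such that
\begin{equation}\label{choice}
\big|(J,D^{-1}e^{-\eps^2\Delta}J')-\ell(J,J')\big|\le|J||J'|/\nu
\end{equation}
whenever the supports are at distance at least $\delta_\nu^2$.

Finally, let $P''$ be the projector on the modes with $\nu<|\lambda_m|\le\nu'$, and put $Q_\nu=D^{-1}P+P''\Gamma P''$. Since $\Gamma$ is smoothing and $\|(P'-P'')J\|_{-3}=O(|J|/\nu')$, for $\nu'$ large enough we have
\[
|(J,(\Gamma-Q_\nu)J')|\le2|J||J'|/\nu .
\]

Diagonalizing $P''\Gamma P''$ gives (i). Property (ii) follows from the uniform bound on $\Gamma$. For (iii) we may replace $Q_\nu$ by $\Gamma$. If $v=0$, the statement is then (\ref{writhe}). If $v\ne0$ and $L$ is nowhere tangent to $v$, the distance between $\phi_\delta(L)$ and $L$ is at least a positive constant times $\delta$ for small $\delta$. So it exceeds $\delta^2$ when $\nu$ is large, and (\ref{choice}) gives
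\[
(J_{C_j},\Gamma J_{C_l})=\tfrac12\ell(\phi_\delta C_j,C_l)+\tfrac12\ell(\phi_\delta C_l,C_j)+O(1/\nu).
\]
This tends to $\ell_{jl}$ by Proposition~\ref{propframe}.
\end{proof}

\subsection{Oscillating forms}

\begin{proposition}\label{proposc}
For every finite real symmetric matrix $(a_{pp'})$ and every $\vartheta>0$, there are smooth coexact forms $\beta_p$ such that
\[
(\beta_p,D\beta_{p'})=a_{pp'},\qquad\|\beta_p\|_0\le\vartheta,\qquad|(J,\beta_p)|\le\vartheta|J|\quad\text{for every source }J .
\]
\end{proposition}

\begin{proof}
In an oriented chart, take a compactly supported function $\chi$ with $\int\chi^2dx\,dy\,dz=1$. The forms
\[
\theta^\pm=N^{-1/2}\chi\,(\cos Nz\;dx\mp\sin Nz\;dy)
\]
satisfy $\theta^\pm\wedge d\theta^\pm=\pm\chi^2\,dx\wedge dy\wedge dz$. With disjoint charts one realizes any diagonal matrix with entries $\pm1$. Linear combinations, with coefficients independent of $N$, then realize $(a_{pp'})$.

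These combinations and their harmonic parts are uniformly $O(N^{-1/2})$. Let $\beta_p$ be their coexact parts. Removing a closed form does not change the products $(\,\cdot\,,D\,\cdot\,)$, and sources vanish on exact forms. It suffices to take $N$ large.
\end{proof}

The forms $\theta^\pm$ are localized Beltrami waves, which are familiar from convex integration \cite{DS}.

\subsection{Values of the observables}

For a coloured framed link we write $\Tw_K(L)=\sum_j(q_j\cdot K^{-1}q_j)\Tw(C_j)$.

\begin{theorem}\label{thmA}
Let $M$ be a closed connected oriented 3-manifold.
\begin{itemize}
\item For every nowhere vanishing vector field $v$ there is a regularization $\mu_\nu$ such that
\begin{equation}\label{main}
\lim_{\nu\to\infty}\vev{W_L}_{\mu_\nu}=\cZ(M,L)
\end{equation}
for all $n$, all levels $K$, and all coloured links $L$ nowhere tangent to $v$, framed by $v$.
\item For every metric there is a regularization $\mu_\nu$ such that
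\begin{equation}\label{main2}
\lim_{\nu\to\infty}\vev{W_L}_{\mu_\nu}=e^{i\pi\Tw_K(L)}\,\cZ(M,L)
\end{equation}
for all $n$, all levels $K$, and all coloured links $L$, with any framing.
\end{itemize}
\end{theorem}

\begin{proof}
We treat both statements together, taking $v=0$ for the second. Fix $\nu$, and take $f_p$ and $s_p$ from Proposition~\ref{propQ}. Choose $t\ge\nu$ so large that
\begin{equation}\label{tlarge}
\sum_p(J,f_p)^2\le t^2|J|^2/\nu^2\qquad\text{for every source }J .
\end{equation}
For the low indices put $g_p=f_p$. For the others put $g_p=f_p+\beta_p$, where the $\beta_p$ are given by Proposition~\ref{proposc} with $a_{pp'}=s_p\delta_{pp'}-(f_p,Df_{p'})$. Each $Df_p$ is a source, so $(\beta_{p'},Df_p)=O(\vartheta)$. Together with property (i), this shows that
\[
(g_p,Dg_{p'})\to s_p\delta_{pp'}\qquad\text{as }\vartheta\to0,\text{ for all }p,p' .
\]
For a source $J$, put $\alpha_J=\sum_ps_p(J,f_p)g_p$. As $\vartheta\to0$, uniformly for $|J|\le1$,
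\[
(J-D\alpha_J,g_p)\to0,\qquad(\alpha_J,D\alpha_J)\to(J,Q_\nu J),\qquad\|\alpha_J-Q_\nu J\|_0\to0 .
\]
Since $t$ has already been chosen, we can fix $\vartheta$ so that, for all sources,
\begin{gather}
t^2\sum_p(J-D\alpha_J,g_p)^2\le|J|^2/\nu^2,\qquad\|\alpha_J-Q_\nu J\|_0\le|J|,\label{est1}\\
|(\alpha_J,D\alpha_J)-(J,Q_\nu J)|\le|J|^2/\nu .\label{est2}
\end{gather}

We define $\mu_\nu$ by the weights (\ref{weights}) with $\eps=1/\nu$ and by the operator
\[
U_\nu(\xi,\xi')=t\sum_p\xi_p\,g_p+\sum_{|\lambda_m|>\nu}\xi'_m\,|\lambda_m|^{-5}e_m .
\]
This operator is Hilbert--Schmidt into $E$, because $\sum_m|\lambda_m|^{6-10}<\infty$. It does not depend on $n$, $K$ or $L$. A smooth coexact form $\omega$ can be represented using only the low $\xi_p$ and the $\xi'_m$, so
\[
|\omega|^2_{U_\nu}\le\frac1{t^2}\sum_{|\lambda_m|\le\nu}|\lambda_m|\,(\omega,e_m)^2+\sum_{|\lambda_m|>\nu}\lambda_m^{10}\,(\omega,e_m)^2\longrightarrow0 .
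\]
Thus $\mu_\nu$ is a regularization.

We now apply (\ref{key}) to $\alpha_J=U_\nu(\xi,0)$, where $\xi_p=s_p(J,f_p)/t$. By (\ref{tlarge}), $\|\xi\|\le|J|/\nu$. By property (ii) and (\ref{est1}), $\|J-D\alpha_J\|_{-2}=O(|J|)$ uniformly in $\nu$. Therefore
\[
\|U_\nu^*(J-D\alpha_J)\|^2\le\frac{|J|^2}{\nu^2}+\sum_{|\lambda_m|>\nu}\lambda_m^{-10}(J-D\alpha_J,e_m)^2=O\Big(\frac{|J|^2}{\nu^2}\Big).
\]
With (\ref{est2}) we obtain, for each $\kappa\ne0$,
\[
\cG_\kappa(J)=\frac i\kappa\,(J,Q_\nu J)+O(|J|^2/\nu).
\]
Inserting this into (\ref{master}) gives
\[
\vev{W_L}_{\mu_\nu}=\Phi(W_L)\exp\Big\{-i\pi\sum_{j,l}(q_j\cdot K^{-1}q_l)\,(J_{C_j},Q_\nu J_{C_l})\Big\}+O(1/\nu).
\]
Both statements now follow from property (iii) and equation (\ref{Zsharp}).
\end{proof}

\begin{remark}
A field $v$ exists because $M$ has Euler characteristic zero. A generic link is nowhere tangent to $v$, and adding a curl inside a flow box changes the framing by $\pm1$. So (\ref{main}) covers every isotopy class of coloured framed links.
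\end{remark}

\begin{remark}\label{remsource}
The weights (\ref{weights}) are constant on $T$, so (\ref{master}) gives $\vev{1}_{\mu_\nu}=\cZ(M,\varnothing)$ for every $\nu$. The full partition function is therefore nonzero exactly when $\cZ(M,\varnothing)\neq0$. In that case the usual expectation value, normalized by the integral over all bundles, tends to $\cZ(M,L)/\cZ(M,\varnothing)$.

Suppose that $T=0$, $n=1$ and $K=2k$. Then $\cZ(M,\varnothing)=1$. By (\ref{Ztop}), the limit is zero unless the homology class of $L$ is divisible by $2k$. If it is divisible, the limit is $\exp\{-(2i\pi/4k)\lk(L',L')\}$, where $L'=L+2kG$ is null-homologous. For $S^3$, $S^1\times S^2$ and $S^1\times\Sigma_g$ these are the three theorems of \cite{GT08}, now without their assumptions.
\end{remark}

\begin{remark}\label{remunframed}
Some auxiliary structure, such as $v$ or the metric, is unavoidable. Take $M=S^3$, $n=1$ and unit colours, so that $\vev{W_L}_\mu=e^{-\pi\cG_K(J_L)}$ with $\cG_K$ quadratic. Suppose that along some sequence of Gaussian measures this tends, for all links, to a nonzero isotopy invariant $f(L)$ of unframed links.

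Let two arcs cross in a diagram at heights $1$ and $-1$. Lowering the first to height $-1/2$ changes $J_L$ by a source $J'$, and raising the second to height $1/2$ changes it by $J''$. Either move alone is an isotopy, and the two together switch the crossing. So the switch multiplies $f$ by $\lim e^{-2\pi\cG_K(J',J'')}$, however the arcs are closed up. Closing them into an unknot with one curl shows that this factor is $1$. Closing them into a Hopf link then shows that $f$ does not distinguish it from the unlink.
\end{remark}

\section{Abelian Chern--Simons theory with the Maxwell measure}\label{sec6}

\subsection{Structure of the functional measure}

Let $\varphi$ be a smooth, even, positive function with $\varphi(0)=1$ and $\varphi^{(j)}(y)=O((1+|y|)^{-8-j})$ for all $j\ge0$.

\begin{definition}
The Maxwell measure $\mu_\eps$ is the Gaussian measure with weights (\ref{weights}) and
\[
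U\xi=\sum_m\xi_m\Big(\frac{\varphi(\eps\lambda_m)}{\eps\lambda_m^2}\Big)^{1/2}e_m .
\]
\end{definition}

This is the probability measure with Euclidean action $\pi\eps\,(F_A,\varphi(\eps\sqrt\Delta)^{-1}F_A)$. For $\varphi=(1+y^2)^{-4}$ the action is local: it is the Maxwell action with higher derivative terms. In that case $|\omega|_U^2=O(\eps)$ for smooth coexact $\omega$, so the $\mu_\eps$ form a regularization as $\eps\to0$.

For any $\varphi$, the eigenvalues of ${\sf B}$ are $\varphi(\eps\lambda_m)/\eps\lambda_m$, and
\begin{equation}\label{prop}
\cG_\kappa(J)=\eps\,(J,u_\kappa(\eps D)J)+\frac i\kappa\,(J,D^{-1}\tilde u_\kappa(\eps D)J),\qquad u_\kappa=\frac{\varphi}{y^2+\kappa^2\varphi^2},\quad\tilde u_\kappa=\kappa^2\varphi\,u_\kappa .
\end{equation}
Both functions belong to $\cS$, and $\tilde u_\kappa(0)=1$.

\subsection{The determinant}

Let $\det D^2$ and $\det'\Delta_p$ be the zeta-regularized products of the nonzero eigenvalues. Put $f_\kappa(y)=\log(1+\kappa^2\varphi(y)^2/y^2)$. The integrals (\ref{local}) converge for this function too.

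\begin{proposition}\label{propdet}
For the Maxwell measure,
\[
z_\kappa=e^{-\cI_\eps[f_\kappa]/4}\,\Big(\frac\eps{|\kappa|}\Big)^{(1-b_1)/2}(\det D^2)^{1/4}\,e^{i\pi\sgn(\kappa)\eta(D)/4}\,\big(1+O(\eps)\big).
\]
\end{proposition}

\begin{proof}
By definition,
\[
\log z_\kappa=-\frac14\sum_mf_\kappa(\eps\lambda_m)+\frac i2\sum_m\arctan\frac{\kappa\varphi(\eps\lambda_m)}{\eps\lambda_m}.
\]
Let $\psi(y)=\int_1^\infty e^{-ty^2}dt/t$. The function $\psi(y)+\log y^2$ is smooth and equals $-\gamma_E$ at zero, where $\gamma_E$ is Euler's constant. So $f_\kappa-\psi$ belongs to $\cS$, and its value at zero is $\log\kappa^2+\gamma_E$.

By (\ref{even}), the heat trace $\theta(t)=\sum_me^{-t\lambda_m^2}$ is a combination of $t^{-3/2}$ and $t^{-1/2}$, plus $1-b_1+O(t^{1/2})$. Its Mellin transform has at $s=0$ the finite part $-\log\det D^2-(1-b_1)\gamma_E$. Hence
\[
\sum_m\psi(\eps\lambda_m)=\int_{\eps^2}^\infty\theta(t)\,\frac{dt}t=\cI_\eps[\psi]-(1-b_1)(\log\eps^2+\gamma_E)-\log\det D^2+O(\eps).
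\]
Adding (\ref{even}) for $f_\kappa-\psi$, we get
\[
\sum_mf_\kappa(\eps\lambda_m)=\cI_\eps[f_\kappa]+(1-b_1)\log(\kappa^2/\eps^2)-\log\det D^2+O(\eps).
\]

For the phase, the jumps at $y=0$ cancel in
\[
\arctan\frac{\kappa\varphi(y)}y-\frac\pi2\sgn(\kappa y)\,{\rm erfc}|y| ,
\]
and this difference has the form $y\,u(y)$ with $u\in\cS$. By (\ref{odd}) it contributes $O(\eps)$. Equation (\ref{odd}) also shows that $\sum_m\lambda_me^{-t\lambda_m^2}$ is bounded, so
\[
\sum_m\sgn(\lambda_m)\,{\rm erfc}|\eps\lambda_m|=\frac1{\sqrt\pi}\int_{\eps^2}^\infty\sum_m\lambda_me^{-t\lambda_m^2}\,\frac{dt}{\sqrt t}=\eta(D)+O(\eps).\qedhere
\]
\end{proof}

\subsection{Values of the observables}

Define the real counterterm
\[
{\mathcal R}_\eps(L)=\frac14\sum_a\cI_\eps[f_{\kappa_a}]+\sum_j\frac{|C_j|}{2\eps}\int_0^\infty y\,\varphi(y)\;q_j\cdot\big(y^2+\varphi(y)^2K^2\big)^{-1}q_j\;dy .
\]
It is a linear combination of the volume, the total scalar curvature and the lengths of the link components, with coefficients that do not depend on $M$.

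\begin{theorem}\label{thmB}
For every closed connected oriented Riemannian 3-manifold, every level $K$, every coloured framed link $L$ and every cutoff $\varphi$, one has as $\eps\to0$
\begin{multline}\label{maxwell}
\Big(\frac{\Vol(M)}{\eps\,\det'\Delta_0}\Big)^{n/2}e^{{\mathcal R}_\eps(L)}\int e^{2i\pi S(A)}\,W_L(A)\,d\mu_\eps^{\otimes n}(A)\\
=\exp\Big\{\frac{i\pi}4\,\sigma(K)\,\eta(D)+i\pi\Tw_K(L)\Big\}\,\tau(M,L)+O(\eps).
\end{multline}
\end{theorem}

\begin{proof}
By Proposition~\ref{propgauss}, the integral is $\vev{W_L}_{\mu_\eps}\prod_a\big(w_\eps(0)z_{\kappa_a}\big)$.

Consider the first factor. In (\ref{master}), the ratios of the weights are $1+O(\eps)$. Insert (\ref{perim}) and (\ref{writhe}) into (\ref{prop}). The first term of (\ref{prop}) produces the sum over $j$ in ${\mathcal R}_\eps(L)$, and the second produces the phase. By (\ref{Zsharp}),
\begin{equation}\label{first}
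e^{{\mathcal R}_\eps(L)-{\mathcal R}_\eps(\varnothing)}\,\vev{W_L}_{\mu_\eps}=e^{i\pi\Tw_K(L)}\,\cZ(M,L)+O(\eps).
\end{equation}

Let $\Lambda$ be the $L^2$ covolume of the lattice of harmonic 1-forms with integer periods. The harmonic 2-forms with integer periods form the dual lattice, so Poisson summation gives
\[
w_\eps(0)=\frac{\eps^{b_1/2}}{|T|\,\Lambda}\,\big(1+O(\eps)\big).
\]
The Cheeger--M\"uller theorem \cite{Che,Mul}, for the trivial coefficient system on $M$, states that
\[
\frac{(\det'\Delta_0)^{3/2}}{(\det'\Delta_1)^{1/2}}=\frac{\Vol(M)}{|T|\,\Lambda^2}.
\]
Since $\det'\Delta_1=\det D^2\cdot\det'\Delta_0$, this means $(\det D^2)^{1/2}=|T|\Lambda^2\det'\Delta_0/\Vol(M)$. Proposition~\ref{propdet} then gives
\[
w_\eps(0)\,z_\kappa=e^{-\cI_\eps[f_\kappa]/4}\Big(\frac{\eps\det'\Delta_0}{\Vol(M)}\Big)^{1/2}\,\frac{|\kappa|^{(b_1-1)/2}}{|T|^{1/2}}\;e^{i\pi\sgn(\kappa)\eta(D)/4}\,\big(1+O(\eps)\big).
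\]
Take the product over the eigenvalues of $K$, multiply by (\ref{first}), and use (\ref{tau}).
\end{proof}

\begin{remark}
The first factor in (\ref{maxwell}) depends on neither $K$, $L$ nor $\varphi$. It only fixes the total mass of the measure. The phases on the right are Witten's framing anomaly \cite{Wit} and Polyakov's spin factor \cite{Pol}. The product $e^{i\pi\Tw_K(L)}\tau(M,L)$ does not depend on the framing, in agreement with the left-hand side.
\end{remark}

\begin{remark}
Property ({\bf R2}) alone would not determine the limit in Theorem~\ref{thmU}. Take $n=1$ and $\varphi=(1+y^2)^{-4}$. The integrals $\int e^{2i\pi S}W\,d\mu_\eps$ are bounded by $|z_K|$, which is exponentially small by Proposition~\ref{propdet}. So the non-Gaussian measures $(1-\eps)\mu_\eps+\eps\,\delta_0$ satisfy ({\bf R2}), but all their expectation values tend to $1$.
\end{remark}

\begin{remark}
If $K$ has odd diagonal entries, the action is defined by means of a spin structure \cite{BM}, and it still satisfies (\ref{action}). The only change in our arguments is that $S(\eta_{G^c})$ may be $1/2$, so each term of (\ref{Ztop}) acquires the sign $e^{2i\pi S(\eta_{G^c})}$. With Definition~\ref{defZ} unchanged, Theorems~\ref{thmU}, \ref{thmA} and~\ref{thmB} hold for these levels too, with the same measures.
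\end{remark}

\section{Surgery rules}\label{sec7}

It remains to identify $\tau(M,L)$. Relations of this kind are known \cite{Del,GT14,TT,Gal2}; we give the short argument in order to fix signs and normalization.

Let $M$ be obtained by surgery on a framed link ${\mathcal L}\subset S^3$ with $p$ components and linking matrix ${\mathbb L}$, and draw $L$ in the complement of ${\mathcal L}$. Let ${\mathcal L}(x)$ be the surgery link with colours $x\in\Z^n\otimes\Z^p$. The matrices $K$ and ${\mathbb L}$ act on the first and on the second factor respectively.

\begin{proposition}\label{propRT}
For even $K$, the number $\tau(M,L)$ is the Abelian Reshetikhin--Turaev invariant \cite{RT,MOO,Del}:
\begin{equation}\label{RT}
\tau(M,L)=|\det K|^{-(p+1)/2}\,e^{i\pi\sigma(K)\sigma({\mathbb L})/4}\sum_{x\bmod K}\cZ\big(S^3,L\cup{\mathcal L}(x)\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $y\in\Z^n\otimes\Z^p$ collect the linking numbers of $L$ with the components of ${\mathcal L}$. By (\ref{Ztop}),
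\begin{equation}\label{summand}
\cZ\big(S^3,L\cup{\mathcal L}(x)\big)=\cZ(S^3,L)\,e^{-i\pi x\cdot K^{-1}({\mathbb L}x+2y)} .
\end{equation}
Choose a basis of $\Z^p$ in which ${\mathbb L}={\mathbb L}'\oplus0$, where ${\mathbb L}'$ has size $p-b_1$ and $|\det{\mathbb L}'|=|T|$. In the dual basis write $y=(y',y'')$. Summing (\ref{summand}) over the null block gives the factor $|\det K|^{b_1}$ if $y''\equiv0\bmod K$, and zero otherwise. In the second case ${\mathcal C}$ is empty, and both sides of (\ref{RT}) vanish.

In the first case, represent the classes $c\in{\mathcal C}$ by small zero-framed meridians of ${\mathcal L}$ with colours $(x',-K^{-1}y'')$, where $x'$ is taken modulo ${\mathbb L}'$. Surgery changes the linking number of two cycles with linking vectors $(y'_1,0)$ and $(y'_2,0)$ by $-y'_1\cdot{\mathbb L}'^{-1}y'_2$. So (\ref{Ztop}) gives $\cZ(M,L)=\cZ(S^3,L)\,\Xi$, where
\[
\Xi=\sum_{x'\bmod{\mathbb L}'}e^{i\pi(Kx'+y')\cdot K^{-1}{\mathbb L}'^{-1}(Kx'+y')} .
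\]
For even $K$, the reciprocity formula for Gauss sums \cite{DT} states that
\[
\sum_{x'\bmod K}e^{-i\pi x'\cdot K^{-1}({\mathbb L}'x'+2y')}=\frac{|\det K|^{(p-b_1)/2}}{|\det{\mathbb L}'|^{n/2}}\;e^{-i\pi\sigma(K)\sigma({\mathbb L}')/4}\;\Xi .
\]
So the right-hand side of (\ref{RT}) equals $|\det K|^{(b_1-1)/2}|T|^{-n/2}\cZ(M,L)$.
\end{proof}

\begin{remark}\label{remnonzero}
Up to a phase, the sum in (\ref{RT}) is the finite Fourier transform, at the point $y$, of a nowhere vanishing function of $x$. Every $y$ is realized by coloured meridians. Hence every $M$ contains a link with $\cZ(M,L)\ne0$, as was used in Proposition~\ref{propnogo}.
\end{remark}

\section{Conclusions}\label{sec8}

The Abelian Chern--Simons functional integral over the DB classes exists, on every closed oriented 3-manifold, as a limit of integrals with respect to probability measures. Translation invariance, which was postulated in \cite{GT08}, holds asymptotically and in total variation. For smooth observables it determines the limit among Gaussian measures (Theorem~\ref{thmU}).

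For the exact holonomies, one sequence of measures gives the invariants of all framed link types at all levels, without renormalization (Theorem~\ref{thmA}). The limit cannot be omitted when $|\det K|>1$ (Proposition~\ref{propnogo}), the measures cannot be replaced by the mode cutoff (Remark~\ref{remhopf}), and the dependence on an auxiliary structure cannot be removed (Remark~\ref{remunframed}). With the Maxwell measure, the unnormalized integral gives the Reshetikhin--Turaev invariant (Theorem~\ref{thmB} and Proposition~\ref{propRT}). The zeta-regularized determinants and the eta invariant, which serve as a definition in \cite{Man,Gal1}, arise here from the asymptotics of a convergent integral.

We have not treated manifolds with boundary or the theories in dimension $4l+3$. Our proofs use in an essential way that the action is quadratic, and they do not apply to non-Abelian gauge groups.

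\end{document}
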